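# Exact one-step replica symmetry breaking in trajectories of particles in a noisy Burgers flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time overlap distribution of Brownian particles that start from a fixed point in a noisy Burgers field, with diffusion constant equal to the viscosity. If an expanding step of any size $\theta>0$ is added to the stationary initial field, replica symmetry is broken in exactly one step: $P(q)\to[\theta\,\delta(q)+\delta(q-q_*)]/(1+\theta)$, with $q_*$ explicit. The joint law for any number of replicas is given by a Dirichlet process. In the stationary case $\theta=0$, studied by Ueda and Sasa, we prove that the breaking persists but is only weak.

*Introduction.—* Particles carried by a common fluctuating flow can stay together although each has its own thermal noise. The displacement of one particle does not reveal this effect. A suitable observable is the overlap $q$, the fraction of time that two particles spend close to each other.

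Ueda and Sasa [1] studied the distribution $P(q)$ for a noisy Burgers flow. They found two peaks numerically and interpreted them as replica symmetry breaking (RSB) in trajectories. After fixing the final position of the particle and flattening the initial field, they mapped the path ensemble to a directed polymer. The return to the original boundary conditions rested on simulations. The type of RSB was also left open: the data suggested one-step breaking (1RSB), whereas only weak breaking is predicted for polymers [2]. Later studies of RSB in trajectories treated static potentials [3].

Several rigorous results lie close to this problem. The continuum polymer is localized at a given time, with a Bessel-process profile [4]. Shocks of nonzero amplitude have stationary shapes in their own frame [5]. A second-class particle in a rarefaction fan selects a uniformly distributed velocity [6]. The closest antecedent of the velocity law below is Ref. [7], which finds the Busemann process of the inverse-gamma lattice polymer on an edge and shows that the quenched direction of its competition interface is purely atomic. These works do not determine the overlap of whole trajectories.

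In this Letter, we find the limiting joint law of all overlaps with the initial position fixed. We obtain true 1RSB, with exact peak positions and weights, for an arbitrarily small expanding step in the initial field. The same theorem settles both questions left open in Ref. [1].

*Model.—* As in Ref. [1], the particle obeys $\dot x=-\partial_x\phi+\xi$ in the Kardar–Parisi–Zhang (KPZ) field $\partial_t\phi=\nu\partial_x^2\phi+\frac12(\partial_x\phi)^2+v$. The white noises $\xi$ and $v$ have strengths $2D$ and $2B$, and $D=\nu$. We work on the infinite line without a cutoff. Measure length in units of $4\nu^3/B$ and time in units of $8\nu^5/B^2$, and set $h=\phi/2\nu$. Then
$$\dot x=-\partial_xh+\xi,\qquad \partial_th=\tfrac12\partial_x^2h+\tfrac12(\partial_xh)^2+v,\tag{1}$$
with noises of unit strength. The initial conditions are
$$x(0)=0,\qquad h_0(y)=\beta(y)-a|y|,\qquad \theta\equiv2a\ge0,\tag{2}$$
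where $\beta$ is a standard two-sided Brownian motion. The case $a=0$ is the stationary field. In the original units, a mean initial velocity $U\,\mathrm{sgn}\,y$ gives $\theta=4\nu^2U/B$.

We interpret (1) by the Cole–Hopf transformation. Let $G_{s,t}(x,y)$ be the Green function of $\partial_tZ=\frac12\partial_y^2Z+vZ$, put $Z_t=e^{h_t}$, and define
$$\Pi_{s,t}r(y)=\frac1{Z_t(y)}\int r(x)Z_s(x)G_{s,t}(x,y)\,dx .$$
For smooth noise, $F=\Pi_{s,t}r$ solves $\partial_tF=\frac12F''+h'F'$, the integrated Fokker–Planck equation of the particle. Accordingly, given the field, the particle is the Markov process with
$$\mathbb P\big(x(t)\le y\mid x(s)=x,\ \text{field}\big)=\Pi_{s,t}\mathbf 1_{[x,\infty)}(y).\tag{3}$$
We write $F_t$ and $\rho_t$ for the distribution function and density of $x(t)$ in a given field, and $\rho(f)=\int f\rho$. The symbols $\mathbb P$ and $\mathbb E$ include all sources of randomness.

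Replicas $x^{(i)}$ move independently in the same field. For fixed $\ell,\Delta t>0$ and $\tau=M\Delta t$, their overlaps are
$$q_{ij}=\frac1M\sum_{m=1}^M\mathbf 1\big\{|x^{(i)}(m\Delta t)-x^{(j)}(m\Delta t)|<\ell\big\}.$$

*Result.—* For $a>0$, let $\mathcal D$ be the Dirichlet process on $[-a,a]$ with Lebesgue base measure [9]. This random probability measure gives the cells of any partition Dirichlet-distributed masses, with parameters equal to their lengths. It is purely atomic, and the atom containing a sample has a $\mathrm{Beta}(1,\theta)$ mass. For $a=0$, put $\mathcal D=\delta_0$.

**Theorem.** *Let $a\ge0$, and let $V_1,V_2,\dots$ be independent samples from one realization of $\mathcal D$. For any finite number of replicas, as $\tau\to\infty$, jointly in law,*
$$x^{(i)}(\tau)/\tau\to V_i,\qquad q_{ij}\to q_*\mathbf 1\{V_i=V_j\}\quad(i\ne j),$$
*where*
$$q_*=1-4\pi^2\int_0^\infty\frac{s^3\cosh\pi s}{\sinh^3\pi s}\,e^{-s^2\ell}\,ds\in(0,1).\tag{4}$$
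*In particular,*
$$P(q)\to\frac{\theta}{1+\theta}\,\delta(q)+\frac1{1+\theta}\,\delta(q-q_*).\tag{5}$$

The replicas thus split into bound clusters with distinct velocities. By Ewens' formula [9], a given partition of $n$ replicas into clusters of sizes $n_1,\dots,n_m$ has limiting probability
$$\frac{\theta^{m-1}\prod_i(n_i-1)!}{(\theta+1)\cdots(\theta+n-1)}.$$

Applying the theorem to $q_{12},q_{34},\dots$ gives the overlap distribution in a single field. It converges in law to $(1-S)\delta_0+S\delta_{q_*}$, where $S$ is the sum of the squared masses of $\mathcal D$. Since $\mathrm{Var}\,S=2\theta/[(\theta+1)^2(\theta+2)(\theta+3)]$, the weights are not self-averaging for $\theta>0$.

The proof also shows that the density of $x^{(1)}(t)-x^{(2)}(t)$ converges locally in $L^1$ to $p/(1+\theta)$, where
$$p(y)=2\pi^2\int_0^\infty\frac{s^5\cosh\pi s}{\sinh^3\pi s}\,e^{-s^2|y|}\,ds .\tag{6}$$
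Here $\int p=1$, $\int_{-\ell}^{\ell}p=q_*$, and $p(y)\sim|y|^{-3/2}/(2\sqrt\pi)$ at large distance. The function $p$ is known as the equilibrium two-point function of the Sinai model [10]. A resemblance between that model and KPZ advection was noticed numerically in Ref. [11].

Reference [1] identifies RSB with a kink in the dynamical free energy, the limit of $\psi_\tau(\epsilon)=\tau^{-1}\log\mathbb E e^{\tau\epsilon q_{12}}$.

**Corollary.** *For every $a\ge0$, $\lim\psi_\tau(\epsilon)=0$ when $\epsilon\le0$, and $\liminf\psi_\tau(\epsilon)\ge\epsilon q_*$ when $\epsilon>0$.*

At $\theta=0$ the kink is present, but (5) has a single peak. This is weak breaking in the classification of Ref. [1], and it excludes 1RSB for the stationary continuum model.

*Analysis.—* The theorem follows from four propositions. These and the corollary are proved in the Supplemental Material. The first is an exact polymer representation that keeps the initial conditions (2).

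**Proposition 1.** *Fix $t>0$ and $b\in\mathbb R$. Let $Y$ have the law of $G_{0,t}(0,\cdot)$. Independently, let $h$ have the law of $h_0(\cdot-b)$, and put $N=\int Ye^{-h}$. Then*
$$\big(h_t-h_t(b),\ \rho_t\big)\ \overset{d}{=}\ \big(h,\ Ye^{-h}/N\big)\quad\text{under the weight }\ N^{-\theta}/\mathbb EN^{-\theta}.\tag{7}$$

The step therefore acts as a negative replica number $-\theta$. Unless stated otherwise we take $b=(a+3)t$, so that $h$ has constant drift in the region of interest before reweighting.

For a Lipschitz function $f$ compactly supported in $(-\infty,b)$, put $\kappa(f)=\int f'\,dh$ and $\rho^f=e^f\rho/\rho(e^f)$. The shift $h\to h-f$ multiplies $N$ by $\rho(e^f)$. The Cameron–Martin formula then gives, for bounded $\Psi$,
$$\mathbb E\big[\Psi(h-f,\rho^f)\,\rho(e^f)^{-\theta}\big]=\mathbb E\big[\Psi(h,\rho)\,e^{-\kappa(f)-\|f'\|_2^2/2}\big].\tag{8}$$

To use (8), we need the large-scale form of the field. Let $H(\alpha)=-\frac1{24}-\min_z[a|z|+\frac12(z-\alpha)^2]$, so that $H''=-\mathbf 1_{[-a,a]}$.

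**Proposition 2.** *For every $C$, with probability tending to one,*
$$|h_t(y)-tH(y/t)|\le t^{3/4}\quad\text{for all }|y|\le Ct.\tag{9}$$
*The distance from $x(t)/t$ to $[-a,a]$ tends to zero in probability. So does $x(s)/s-x(t)/t$, uniformly for $s/t$ in a compact subset of $(0,1)$.*

We can now identify the velocity law for $a>0$. Take $f(y)=g(y/t)$, with $g$ smooth and supported in $(-a-1,a+1)$. Then $\|f'\|_2\to0$, and (9) gives $\kappa(f)\to-\int g''H=\int_{-a}^ag$ in probability. In (8), let $\Psi$ be a continuous compactly supported function of $\kappa(f)$ that equals one near this limit. We obtain
$$\mathbb E\Big[\Big(\int e^{g(y/t)}\rho_t(y)\,dy\Big)^{-\theta}\Big]\to\exp\Big(-\int_{-a}^ag\Big).$$
This is the Cifarelli–Regazzini identity for $\mathcal D$ [12]. It determines the law: setting $e^g=1+zg_1$ and expanding in $z$ gives all moments of the integral of $g_1$. Hence
$$t\rho_t(t\alpha)\,d\alpha\to\mathcal D\quad\text{in law}.\tag{10}$$
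For $a=0$, (10) is part of Proposition 2.

An atom of $\mathcal D$ could still be spread over any distance $o(t)$. The next estimate shows that its width is of order one. Let $d_t=|x^{(1)}(t)-x^{(2)}(t)|$.

**Proposition 3.** *For $L\ge2$ and $0<\eta<1/4$,*
$$\limsup_{t\to\infty}\mathbb P(L\le d_t\le\eta t)\le C(L^{-1/2}+\eta).$$

Let $X$ be a sample from $\rho_t$, and put $m_{t,L}=\int_{X-L}^{X+L}\rho_t$. By Proposition 3 and (10), as $t\to\infty$ and then $L\to\infty$,
$$m_{t,L}\to\mathcal D(\{V_1\})>0\ \text{ in law},\qquad \mathbb E\,m_{t,L}\to\frac1{1+\theta}.\tag{11}$$

The last proposition gives the time average inside a cluster.

**Proposition 4.** *There exist lengths $L_t\to\infty$ with the following property. At time $t$, draw two particles independently from $\rho_t$ conditioned on $[X-L_t,X+L_t]$, and let $A_{t,n}$ be their overlap over the next $n$ steps. Then $\lim_{n}\limsup_t\mathbb E|A_{t,n}-q_*|=0$.*

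*Proof of the theorem.* Let $\mathcal E_t=\{d_t\le\sqrt t\}$. By Proposition 3, this event differs from both $\{d_t\le L\}$ and $\{d_t\le\eta t\}$ with vanishing probability, as $t\to\infty$ and then $L\to\infty$, $\eta\to0$. By (10), its indicator converges to $\mathbf 1\{V_1=V_2\}$, jointly with the velocities and with the indicators for all other pairs. Proposition 2 gives $\mathbb P(\mathcal E_t\triangle\mathcal E_\tau)\to0$ uniformly for $c\tau\le t\le(1-c)\tau$.

Now let $A_{t,n}$ refer to replicas 1 and 2, and take $X=x^{(3)}(t)$. On the event that both replicas are within $L_t$ of $X$, their law is dominated by the law in Proposition 4. Given the field and these two replicas, $X$ falls within $L$ of $x^{(1)}(t)$ with a probability distributed as $m_{t,L}$. By (11), this is bounded away from zero in probability. We may therefore drop the condition on $X$, and obtain
$$\lim_{n}\limsup_t\mathbb E\big[|A_{t,n}-q_*|;\,\mathcal E_t\big]=0 .$$

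Divide $[c\tau,(1-c)\tau]$ into blocks of $n$ steps. On $\mathcal E_\tau$, the last display applies to each block. On its complement, use $\mathbb P(d_t<\ell,\ \mathcal E_\tau^c)\le\mathbb P(\mathcal E_t\setminus\mathcal E_\tau)\to0$. Letting $\tau\to\infty$, $n\to\infty$ and $c\to0$ gives $\mathbb E|q_{12}-q_*\mathbf 1_{\mathcal E_\tau}|\to0$. The same holds for every pair. ∎

*Concluding Remarks.—* Particles in a noisy Burgers flow provide an exactly solvable example of 1RSB in trajectories. The expanding step sets the weights of the clusters but does not affect their internal structure. The stationary model of Ref. [1] is the endpoint at which the weight of the peak at $q=0$ vanishes, so such a peak can carry weight there only at finite times.

The proof requires $D=\nu$ and concerns the continuum equation, not the lattice scheme simulated in Ref. [1]. We have not obtained the rate of convergence or the full dynamical free energy for $\epsilon>0$.

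---

## SUPPLEMENTAL MATERIAL

We use the following properties of the Green function [13].

- It is continuous and positive, satisfies the Chapman–Kolmogorov equation, and is independent over disjoint time intervals. Its mean is the heat kernel.
- It is strictly totally positive: $G(x,y)G(x',y')>G(x,y')G(x',y)$ for $x<x'$ and $y<y'$.
- Its ratio to the heat kernel, and the reciprocal of this ratio, grow at most polynomially in $x,y$.
- The law of this ratio is invariant under separate translations of $x$ and $y$, and under their exchange.

In particular, (3) is a continuous, strictly increasing distribution function, and $F_t=\Pi_{s,t}F_s$.

Below, a *tent* is a piecewise linear function that equals one at its apex and vanishes at and beyond its two feet. The *chord* of a function on an interval is the linear interpolation of its endpoint values.

### 1. Derivation of (7)

We first prove the identity for the O'Connell–Yor polymer [14]. The dual environment used here has a lattice analogue in Ref. [15]. The change of measure is a functional version of the argument behind the Rains–Emrah–Janjigian–Seppäläinen identity [16].

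In this section, integer subscripts denote levels. Let $\beta_1,\dots,\beta_n$ be independent Brownian motions with drift $-\lambda$, where $\lambda>a$. Starting from $Z_0=e^{h_0}$, define
$$Z_j(y)=e^{h_j(y)}=\int_{-\infty}^yZ_{j-1}(x)\,e^{\beta_j(y)-\beta_j(x)}dx .$$
Let $\mathcal G[\beta]$ be the kernel of the $n$-step map. Define $F_j$ by requiring that $Z_jF_j$ obey the same recursion, with $F_0=\mathbf 1_{[0,\infty)}$.

With $A=Z_je^{-\beta_j}$ we have $F_j=A^{-1}\int_{-\infty}^yF_{j-1}\,dA$. Integration by parts gives $F_j'=A'A^{-2}\int_{-\infty}^yA\,dF_{j-1}$. Thus $Z_jF_j'$ obeys the recursion with $\beta_j$ replaced by $\tilde\beta_j=\beta_j+h_{j-1}-h_j$. Since $\int F_n'=1$,
$$F_n'=\mathcal G[\tilde\beta](0,\cdot)\,e^{-h_n},\qquad Z_n(b)=\int\mathcal G[\tilde\beta](0,y)\,e^{-[h_n(y)-h_n(b)]}dy.\tag{S1}$$

Let $\mathbb P^\circ$ be the law under which $h_0$ has constant drift $a$. We apply the Brownian Burke theorem [14] $n$ times. It states that, under $\mathbb P^\circ$, the increments of $h_n,\tilde\beta_1,\dots,\tilde\beta_n$ are those of independent Brownian motions with drifts $a,-\lambda,\dots,-\lambda$. Their increments on $(-\infty,R]$ are independent of $Z_n(R)/Z_0(R)$, which is a product of $n$ independent inverse-gamma variables of parameter $\lambda+a$.

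For $R>\max(0,b)$, Girsanov's formula gives $d\mathbb P=e^{-\theta h_0(R)}d\mathbb P^\circ$ on the data to the left of $R$. Hence
$$Z_n(b)^\theta\,d\mathbb P=\Big(\frac{Z_n(R)}{Z_0(R)}\Big)^{\theta}\,e^{-\theta[h_n(R)-h_n(b)]}\,d\mathbb P^\circ .$$
The first factor averages to a constant $c_n$, which is finite because $\theta<\lambda+a$. The second changes the drift of $h_n$ to $-a$ on $[b,R]$. Since $R$ is arbitrary, under $Z_n(b)^\theta\mathbb P/c_n$ the function $h_n-h_n(b)$ has the law of $h_0(\cdot-b)$. The increments of $\tilde\beta$ are independent of it and distributed as those of $\beta$.

We now pass to the continuum. By Theorem 3.9 of Ref. [17] and Brownian scaling, there are drifts $\lambda_n\to\infty$, shifts $b_n$ and constants $\gamma_n$ such that $\gamma_n\mathcal G[\beta](x,y+b_n)\to G_{0,t}(x,y)$ in finite-dimensional distributions. The means are recentered gamma densities, which converge to the heat kernel together with their exponential moments. The kernels are nonnegative, so this gives uniform integrability. Their integrals against functions of at most exponential growth therefore converge jointly in law [18].

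Apply this conditionally on $h_0$, with $b+b_n$ in place of $b$. The preceding identity and (S1) give
$$\mathbb E\big[Z_t(b)^\theta\,\Psi(Z_t(b),h_t-h_t(b),F_t)\big]=c\,\mathbb E\,\Psi\Big(N,h,N^{-1}\!\int_{-\infty}^{\,\cdot}Ye^{-h}\Big).$$
Here $\Psi$ is any bounded continuous function of finitely many coordinates, compactly supported in $(0,\infty)$ in its first argument. Testing with one such $\Psi$ shows that $c=\lim\gamma_n^\theta c_n$ exists in $(0,\infty)$. Dividing this identity of measures by the $\theta$th power of the first coordinate proves Proposition 1. ∎

### 2. Large-scale form of the field

Put $\Delta(x,y)=\log G_{0,t}(x,y)+t/24+(x-y)^2/2t$. Theorem 1.3 of Ref. [19], together with the one-point tail bounds recalled there, gives
$$\mathbb P\Big(\sup_{0\le y\le1}|\Delta(0,y)|>st^{1/3}\Big)\le Ce^{-cs}\qquad(t\ge1).$$
Fix $C'$. By symmetry and a union bound, with probability tending to one, $|\Delta|\le t^{1/2}$ at all points of $[-C't,C't]^2$ with an integer coordinate. By total positivity, $\log G(x,y)-\log G(\lfloor x\rfloor,y)$ lies between its values at $\lfloor y\rfloor$ and $\lceil y\rceil$. Thus $\Delta=O(t^{1/2})$ on the whole square. Also $|\beta|\le t^{2/3}$ on $[-C't,C't]$ with probability tending to one.

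The fraction of $Z_t(y)$ that comes from $x>C't$ increases with $y$. At $y=Ct$ it is exponentially small for large $C'$, by Markov's inequality and $\mathbb Ee^{h_0(x)}\le e^{|x|/2}$. The left tail is symmetric. Laplace's method now gives (9). The same estimate shows that $F_t(\alpha t)$ tends to one for $\alpha>a$ and to zero for $\alpha<-a$.

For $-a<\alpha<\alpha'<a$, (3) gives
$$\mathbb P\big(x(s)\le\alpha s,\ x(t)>\alpha't\mid\text{field}\big)\le\Pi_{s,t}\mathbf 1_{(-\infty,\alpha s)}(\alpha't).$$
Up to a constant and $O(t^{3/4})$, the exponent in this integral is $sH(x/s)-(x-\alpha't)^2/2(t-s)$. The far tails are again removed by Markov's inequality. The exponent is strictly concave with its maximum at $x=\alpha's$, so the right side tends to zero in probability. Reflection and a finite grid of values of $\alpha$ complete the proof of Proposition 2. ∎

### 3. Size of a cluster

Let $\partial_f$ be the derivative along $h\to h+sf$ at fixed $Y$. Differentiating (8) gives
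$$\mathbb E\,\partial_f\Psi=\mathbb E\big[\Psi\,(\kappa(f)-\theta\rho(f))\big].\tag{S2}$$

Take $1\le R\le\eta t/2$, $R'=6R+t^{7/8}$, and $y\in R\mathbb Z$ with $|y|\le(a+1)t+R$. Let $f_1$ be the tent with apex $y$ and feet $y-R'$, $y+R$. Let $f_2$ be the tent with apex $y+R$ and feet $y$, $y+R+R'$. Let $m_1$ and $m_2$ be the $\rho$-masses of $[y-R,y]$ and $[y+R,y+4R]$. Then $\rho(f_i)\ge m_i/2$, and each tent vanishes on the other interval.

The sum $\kappa(f_1)+\kappa(f_2)$ is the mean slope of $h$ on $[y-R',y]$ minus its mean slope on $[y+R,y+R+R']$. Since $H''\ge-1$, on the event (9) this sum is at most
$$\delta\equiv R^{-1/2}+7R/t+5t^{-1/8}.$$
On that event, at least one of the two terms is therefore at most $\delta$.

Choose a smooth $\chi$ with values in $[0,1]$, equal to one below $\delta$ and zero above $2\delta$, with $|\chi'|\le2/\delta$. Apply (S2) with $f=f_2$ and $\Psi=m_1\chi(\kappa(f_2))$. We have $\partial_{f_2}m_1=m_1\rho(f_2)$ and $\partial_{f_2}\kappa(f_2)=\|f_2'\|_2^2\le2/R$. Hence
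$$(1+\theta)\,\mathbb E[m_1\rho(f_2)\chi]\le\Big(2\delta+\frac4{\delta R}\Big)\mathbb Em_1\le6\delta\,\mathbb Em_1 .$$
Adding the symmetric estimate gives $\mathbb E[m_1m_2;\,(9)]\le12\delta\,\mathbb E[m_1+m_2]$. The sum over $y$ is at most $48\delta$.

Two points of $[-(a+1)t,(a+1)t]$ at a distance in $[2R,4R]$ lie in the two intervals for some $y$. Summing over $R=2^{j-1}L$, $j\ge0$, bounds the probability in Proposition 3 by $C(L^{-1/2}+\eta+t^{-1/8}\log t)+o(1)$. ∎

### 4. Shape of a cluster

*The limiting profile.* Let $\omega(w)=K_0(2e^{w/2})$, where $K$ is the modified Bessel function, so that $\omega''=e^w\omega$. The kernel of $\exp[y(\partial_w^2-e^w)]$ is [20]
$$\mathcal K_y(w,z)=\frac4{\pi^2}\int_0^\infty s\sinh(2\pi s)\,K_{2is}(2e^{w/2})K_{2is}(2e^{z/2})\,e^{-s^2y}ds .\tag{S3}$$
We also use the classical integral $\int e^w\omega(w)K_{2is}(2e^{w/2})\,dw=\frac14(\pi s/\sinh\pi s)^2$.

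Define $W^*$ as follows. The value $W^*(0)$ has density $4e^w\omega(w)^2$. From there, $W^*$ runs independently in both directions as a diffusion with generator $\partial_w^2+2(\omega'/\omega)\partial_w$. Its transition density is $\mathcal K_y(w,z)\omega(z)/\omega(w)$. The two formulas above give
$$\mathbb Ee^{W^*(y)}=p(y),\qquad\int p=6\pi\int_0^\infty\frac{s^2\,ds}{\sinh^2\pi s}=1.\tag{S4}$$
Let $\sigma^*$ be an independent two-sided Brownian motion of variance 2, and set
$$h^*=(\sigma^*-W^*)/2,\qquad\rho^*=e^{W^*}\Big/\int e^{W^*}.$$

**Lemma.** *For every $a\ge0$, there exist $L_t\to\infty$ such that the following hold jointly in law. The field $h_t(X+\cdot)$ converges locally uniformly to $h^*$, modulo affine functions. The density $\rho_t(X+\cdot)$ conditioned on $[-L_t,L_t]$ converges in $L^1$ to $\rho^*$. Moreover, $\sup_y|h_t(X+y)-h_t(X)|/(1+|y|)$ is tight.*

*Proof.* We work in the representation (7), with $k=\log Y$, $w=k-h$ and $\sigma=k+h$. With $X$ included, the weight is $e^{w(X)}N^{-1-\theta}$.

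The function $k$ is the top curve of the KPZ line ensemble [21]. Let $\tilde k$ be the second curve, and put $\mu(dy)=e^{\tilde k-k}dy$. The Gibbs property states that, before reweighting and given $\tilde k$ and the values of $k$ outside an interval $I$, the curve $k|_I$ is a Brownian bridge weighted by $e^{-\mu(I)}$.

*Step 1: regularity of $h$.* For $y<y'$, choose $b>y'$ in (7). Shift $h$ by a function $f$ with $f'=\pm s\mathbf 1_{[y,y']}$ and $f(b)=0$. Given $X$, the weight changes by a factor of at most $e^{(2+\theta)\|f\|_\infty}$. The Cameron–Martin formula yields, for $s>0$,
$$\mathbb E\big[e^{s|h(y')-h(y)|}\mid X\big]\le2e^{(s^2/2+Cs)(y'-y)}.$$
By Kolmogorov's criterion and a union bound over unit intervals, $h(X+\cdot)-h(X)$ is tight, and so is its linear growth constant.

*Step 2: $\mu$ vanishes near $X$.* Condition on $w$, $X$, $\tilde k$, and on $\sigma$ outside $I=[-(a+2)t,(a+2)t]$. Then $\sigma|_I$ is a bridge of variance 2 weighted by $e^{-\mu(I)}$. The shift $\sigma\to\sigma-2f$ gives
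$$\mathbb E\big[\Psi(e^f\mu)\,e^{-\int(e^f-1)d\mu}\big]=\mathbb E\big[\Psi(\mu)\,e^{-\int f'd\sigma-\|f'\|_2^2}\big].\tag{S5}$$
Here $f$ is supported in $I$ and may depend on $(w,X)$.

On the event $|X|\le(a+1)t$, let $f$ be the following tent. Its apex $y_0$ minimizes $\rho$ on $[X,X+1]$, and its feet $y_\pm$ maximize $\rho$ on $X\pm[\eta t,2\eta t]$. We claim that $w(y_0)-w(y_\pm)\le3\eta^2t$ with probability tending to one, as $t\to\infty$ and then $\eta\to0$.

For $a>0$, this follows from $\rho(y_0)\le1$ and (10), because $\mathcal D$ charges every subinterval of $(-a,a)$ and neither endpoint. For $a=0$ there is no reweighting, $X=o(t)$, and Sec. 2 gives $w(y)=\text{const}-y^2/2t+O(t^{3/4})$.

By (9), $\kappa(f)\le2\eta+o(1)$. Since $\sigma=2h+w$, we get $\int f'd\sigma\le11\eta$ on these events. Equation (S5) with $\Psi=1$ now shows that $\mu(J)\to0$ in probability for $J=[X-\Lambda,X+\Lambda]$ and bounded $\Lambda$.

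*Step 3: removal of the second curve.* Use (S5) with $\Psi=\mathbf 1\{\mu(J)\le1\}$ and any $f$ supported in $J$. The left side is at most $\exp(e^{\|f\|_\infty})$. As in Step 1, $\sigma$ minus its chord on $J$ is tight. The same then holds for $k=\sigma-h$. If $\bar k$ denotes the chord of $k$, Step 2 implies
$$\int_Je^{\tilde k-\bar k}\to0\quad\text{in probability}.\tag{S6}$$

Let $\Gamma$ be an independent gamma variable of parameter $1+\theta$, and put $e^W=\Gamma\rho$. In terms of $\lambda=\Gamma/N$, the weight becomes $e^{w(X)}\lambda^\theta e^{-\lambda N}d\lambda$. Condition on $X$, $\lambda$, $\tilde k$, and on $(h,k)$ outside $J$. Then $W$ and $\sigma$ on $J$ are independent bridges of variance 2, weighted by
$$\exp\Big[W(X)-\int_Je^W-\mu(J)\Big].\tag{S7}$$

The set $\{W>0\}$ has length at most $\Gamma$. For each $t$ and $\Lambda_0$, we can thus choose a deterministic $\Lambda\in[\Lambda_0,2\Lambda_0]$ such that both values $W(X\pm\Lambda)$ are nonpositive, except with probability at most $(1+\theta)/\Lambda_0$.

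For such boundary values, consider (S7) without the term $\mu(J)$. Its normalized density is at most $C_{\Lambda_0}e^{W(X)-\bar W(X)}$, where $\bar W$ is the chord. Under this law, $k-\bar k$ is therefore tight uniformly in the boundary data, and $\mu(J)\to0$ by (S6). So deleting $\mu(J)$ from (S7) changes the conditional law by $o(1)$ in total variation.

*Step 4: identification.* After this deletion, $\sigma$ is a free bridge independent of $W$. The law of $W$ is stochastically increasing in its boundary values, since two independent samples can be exchanged between their first and last meetings. It is thus dominated by the law with both boundary values zero.

Equation (S3) and the bound $|K_{2is}|\le K_0$ show that $y^{3/2}\mathcal K_y(w,0)/\omega(w)$ converges boundedly to a positive constant as $y\to\infty$. Hence the law with zero boundary values converges to that of $W^*$ as $\Lambda\to\infty$, in total variation on compact intervals.

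Let $\Lambda_0$ grow slowly with $t$. We obtain couplings under which, on every $[-L,L]$ and with probability tending to one, $W(X+\cdot)\le W^*$ and $\sigma(X+\cdot)-\sigma^*$ is affine. On the other hand, (11) and (S4) give
$$\mathbb E\int_{-L}^Le^{W(X+y)}dy=(1+\theta)\,\mathbb Em_{t,L}\ \longrightarrow\ 1=\mathbb E\int e^{W^*},$$
as $t\to\infty$ and then $L\to\infty$. The event where the coupling fails contributes $o(1)$, because $\int e^W=\Gamma$. Domination and equality of the means force $e^{W(X+\cdot)}\to e^{W^*}$ in mean, locally in $L^1$.

This proves the assertion about the density, for slowly growing $L_t$. It also shows that $h=(\sigma-W)/2+\text{const}$ converges to $h^*$ locally in measure, modulo affine functions. Step 1 makes the convergence locally uniform. ∎

Since $\mathbb Ee^{W(X+y)}=(1+\theta)\mathbb E\rho_t(X+y)$, Step 4 also proves the distance law (6). For $a=0$ we have $m_{t,L_t}\to1$, so the conditioning in the lemma can be dropped. Put
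$$O(F)=\iint\mathbf 1\{|x-x'|<\ell\}\,dF(x)\,dF(x').$$
The distribution function $F^*$ of $\rho^*$ then satisfies $\mathbb E\,O(F^*)=\int_{-\ell}^\ell p=q_*$.

### 5. Time average within a cluster

*Stationarity.* Call $(h,F)$ a state, where $h$ is continuous with at most linear growth and $F$ is a continuous distribution function with a unique median. Normalize it, by a translation and by subtracting an affine function from $h$, so that $F(0)=1/2$ and $h(0)=h(1)=0$. By the symmetries of $G$, the normalized states at multiples of $\Delta t$ form a Markov chain. The normalization does not affect the law of particle positions relative to the median.

Suppose that initial fields converge locally uniformly with a common linear bound, and that the initial $F$ converge uniformly. By dominated convergence, later states and the kernels (3) converge. So does the law of the overlap over $n$ steps, because $d=\ell$ has probability zero.

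Applying this to the lemma with $a=0$ shows that the law of the state $(h^*,F^*)$ is stationary. For every $a$, the same continuity reduces Proposition 4 to one claim: *two particles drawn independently from $\rho^*$, in the field started from $h^*$, have overlap converging almost surely to $q_*$.* The limit exists by Birkhoff's theorem, and its mean is $q_*$. It remains to show that it is constant. In the rest of this section, subscripts count time steps.

*Loss of memory.* Let $[x_-,x_+]$ be the interval between the quantiles $u$ and $1-u$ of $F_n$. Put $\pi_-=\Pi_{n,n+1}\mathbf 1_{(-\infty,x_-)}$ and $\pi_+=\Pi_{n,n+1}\mathbf 1_{(x_+,\infty)}$. By (3), the probability of a step from $x$ into $(y,y']$ is
$$\iint_{z<x<z'}\frac{Z_n(z)Z_n(z')}{Z_{n+1}(y)Z_{n+1}(y')}\big[G(z,y)G(z',y')-G(z,y')G(z',y)\big]\,dz\,dz'.$$
The integrand is positive. For $x\in[x_-,x_+]$, the integral is therefore at least $\pi_-(y)\pi_+(y')-\pi_-(y')\pi_+(y)$. All these transition laws thus dominate the nonzero measure $\pi_-^2\,d(\pi_+/\pi_-)$.

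Call its mass $c_n(u)$. These variables are positive and identically distributed in $n$. Hence, almost surely, $\sum_nc_n(u)=\infty$ for every rational $u\in(0,1/2)$.

Consider two particle laws bounded by $C\rho_0$. They remain bounded by $C\rho_n$. Suppose that their total variation distance stays above $\delta>0$, and take a rational $u\le\delta/(4C)$. The positive and negative parts of their difference each give mass at least $\delta/2$ to $[x_-,x_+]$. The distance then drops by at least $c_n(u)\delta/2$ at step $n$, which is a contradiction. By approximation, any two absolutely continuous particle laws, started at any step, merge in total variation.

Given the field, the chain of two particles consequently has a trivial tail. Its limiting overlap equals its thermal mean,
$$Q=\lim_n\frac1n\sum_{j=1}^nO(F_j).$$

*Ergodicity.* Let $r$ be continuous, with finite limits $r_\pm$ at $\pm\infty$. Then
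$$\Pi_{0,n}r-r_--(r_+-r_-)F_n\to0\quad\text{uniformly}.\tag{S8}$$
If $r$ is a smooth function of $F_0$, this is the loss of memory applied to the signed measure $dr$. The general case follows by uniform approximation.

Now change $(\sigma^*,W^*)$ continuously on a bounded interval, keeping the same noise. The new state $(\hat h,\hat F_0)$ evolves according to
$$\hat F_n=\frac{\Pi_{0,n}\big(e^{\hat h-h^*}\hat F_0\big)}{\Pi_{0,n}\big(e^{\hat h-h^*}\big)}.$$
By (S8), $\|\hat F_n-F_n\|_\infty\to0$. Since $|O(\hat F)-O(F)|\le4\|\hat F-F\|_\infty$, the limit $Q$ is unchanged. For almost every noise, $Q$ is therefore measurable with respect to the spatial tail of $(\sigma^*,W^*)$.

This tail is trivial. Indeed, $\omega(w)=\frac12\int\exp(-e^{w/2+s}-e^{w/2-s})\,ds$ is log-concave by Prékopa's theorem, so the drift of $W^*$ is decreasing. Reflection coupling then succeeds from any two starting points, for each of the four processes $W^*(\pm y)$ and $\sigma^*(\pm y)$.

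Thus $Q$ is independent of the initial state. As a shift-invariant variable of a stationary Markov chain, it is also almost surely a function of that state. It is therefore constant, which proves Proposition 4. ∎

### 6. Dynamical free energy

By (5), every neighborhood of $q_*$ has probability bounded below. This gives the corollary for $\epsilon>0$. If $a>0$, the same holds near $q=0$, which gives the case $\epsilon\le0$.

It remains to treat $a=0$ and $\epsilon<0$. Fix $0<a'\le1$. Compare the solution $Z$ with step $a'$ to the solution $\hat Z$ started from $\beta(y)-a'\min(|y|,C\tau)$ with the same noise. For a large absolute constant $C$, the tail estimate of Sec. 2 gives $\sup_{|y|\le2t}|Z_t/\hat Z_t-1|\to0$ in probability, uniformly for $c\tau\le t\le\tau$ and any fixed $c>0$. Hence $\|\hat F_t-F_t\|_\infty\to0$.

The thermal mean $\bar q$ of the overlap therefore has the same limit law $q_*S$ in both fields. For every $\eta>0$ we have $\mathbb P(q_*S<\eta)>0$, because a Dirichlet distribution has positive density on the simplex.

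By Girsanov's formula, the modified initial field has a density with respect to the stationary one. Under the modified law, this density is $\exp[Ca'^2\tau+O(\sqrt\tau)]$ in probability. Thus, for $a=0$,
$$\mathbb P(\bar q<\eta)\ge e^{-Ca'^2\tau-o(\tau)}.$$
Jensen's inequality for the thermal average gives $\liminf\psi_\tau(\epsilon)\ge\epsilon\eta-Ca'^2$. Letting $\eta,a'\to0$ and using $\psi_\tau(\epsilon)\le0$ completes the proof. ∎
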